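\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Pic}{Pic}

\title{Unbounded Singularities in Chains of Flops between Smooth Fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask which singularities have to appear when two smooth minimal models are joined by flops. In dimension three none do. We show that in dimension four and higher no finite list is enough: for every $N$ there is a birational map of smooth minimal models all of whose factorizations into flops pass through a quotient singularity of order greater than $N$. The obstruction comes from unimodular triangulations of three dimensional lattice polytopes. It also gives two smooth projective crepant resolutions of a Gorenstein toric Fano fourfold that cannot be joined by flops through smooth varieties.
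\end{abstract}

\section{Introduction}

Any birational map between minimal models is a composite of flops. This was proved in \cite{BCHM} for varieties of general type and by Kawamata \cite{Ka} in general. For threefolds, Koll\'ar \cite{Ko} showed that a flop does not change the analytic singularities, so a chain of flops that starts at a smooth threefold stays smooth. In dimension four the flop of a smooth variety can be singular (see Matsuki \cite{Ma}). But a birational map usually has many factorizations, and when both ends are smooth one may hope that some factorization has mild singularities.

Fujino and Sato \cite{FS} recently showed that singularities cannot always be avoided, by constructing smooth minimal fourfolds that are not connected by elementary flops through smooth varieties. Two questions remain after their example. The first is whether the threefold statement can be repaired by allowing finitely many types of singular points. The second is whether it survives for toric weak Fano varieties, where flops between smooth varieties are among the basic moves in Sato's approach to classification \cite{Sa}. The toric fourfolds of \cite{FS} are not weak Fano. They are point blowups of weak Fano fourfolds, and those are joined by six smooth flops (\cite{FS}, Proposition 4.1).

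This paper answers both questions in the negative. Given $n\geq 4$ and any $N$ and $k$, we construct $k$ smooth minimal models of one $n$-fold of general type, such that every chain of flops between two of them contains a quotient singularity of order greater than $N$ (Theorem \ref{minimal}). We then give a four dimensional reflexive polytope whose toric variety has two smooth projective crepant resolutions that are not joined by smooth flops (Theorem \ref{fano}). To our knowledge neither statement was known before.

Both results come from triangulations. Regular triangulations of a lattice polytope that use all of its lattice points are connected by flips through triangulations of the same kind \cite{GKZ, OP}. Disconnected flip graphs, such as those of Santos \cite{Sn}, therefore depend on nonregular triangulations. Our triangulations are regular and unimodular, so paths between them exist, and the point is that every path must use a simplex of large volume (Theorem \ref{barrier}).

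The polytopes are convex hulls of a polygon, an edge $e$ below it and an edge $g$ above it. The tetrahedra around each of these edges trace out a path in the polygon. This is an instance of the Cayley trick \cite{HRS}, and such paths were used in \cite{KS} and \cite{SZ} to study dilated tetrahedra. We choose the two edges so that, while volumes stay small, the path of $e$ divides the polygon into corridors and the path of $g$ cannot move from one corridor to another.

\subsection{Basic definitions and notation}

All varieties are complex. A minimal model is a projective $\Q$-factorial terminal variety with nef canonical class. A flop is a birational map $X'\dashrightarrow X''$ of projective $\Q$-factorial terminal varieties given by small birational contractions $X'\rightarrow Y\leftarrow X''$ to a normal projective variety. Both contractions are required to have relative Picard number one, with the canonical class trivial on the contracted curves. When we speak of a chain of flops between two models of a variety, its composite is always the given birational map between them.

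Our reference for triangulations is \cite{DRS}. Let $P\subseteq\R^3$ be a lattice polytope. Triangulations of $P$ have their vertices in $P\cap\Z^3$, and are called \emph{full} if they use all of these points. Volume is normalized so that the standard tetrahedron has volume one. We call a triangulation \emph{$N$-bounded} if it is full and all its tetrahedra have volume at most $N$. The $1$-bounded triangulations are the \emph{unimodular} ones.

A height function $\omega:P\cap\Z^3\rightarrow\R$ defines a \emph{regular} subdivision $S(\omega)$. Its cells are the sets on which an affine function bounded above by $\omega$ agrees with $\omega$. For $R\gg0$, the subdivision $S(R\omega+\omega')$ is obtained by subdividing each cell of $S(\omega)$ according to $\omega'$ (\cite{DRS}, Lemma 2.3.16). The closure of the set of heights giving a triangulation $T$ is the \emph{secondary cone} of $T$. These are the maximal cones of a complete fan in the space of heights modulo affine functions.

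Let $Z=Z_+\cup Z_-$ be a minimal affinely dependent set, split according to the signs in its dependence. Suppose $T$ contains the simplices $Z\setminus\{z\}$ for $z\in Z_+$, and that they all have the same link. The \emph{flip} on $Z$ replaces them by the simplices $Z\setminus\{z\}$ for $z\in Z_-$, joined to that link. The simplices that disappear are exactly those containing $Z_-$, and those that appear are exactly those containing $Z_+$. In a flip between full triangulations, both $Z_+$ and $Z_-$ have at least two elements. If two secondary cones share a face of codimension one, their triangulations differ by a flip (\cite{GKZ}, Chapter 7, Theorem 2.10).

For toric varieties we follow \cite{CLS}. Let $\sigma_P\subseteq\R^4$ be the cone over $P\times\{1\}$, let $U_P$ be its affine toric variety, and let $o\in U_P$ be the torus fixed point. A triangulation $T$ gives a crepant morphism $U_T\rightarrow U_P$. It is projective exactly when $T$ is regular, and $U_T$ is smooth exactly when $T$ is unimodular. If $T$ is full, a tetrahedron of volume $m>1$ gives an isolated singular point $\C^4/G$ of $U_T$, where $G$ has order $m$ and acts freely away from the origin. By White's theorem \cite{Wh} it is a cyclic quotient of type $\frac1m(1,-1,c,-c)$. We call $m$ the \emph{order} of the singularity $(\C^4/G)\times\C^j$. It is the order of the local fundamental group of the smooth locus, so it is an analytic invariant.

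\subsection{The link of an edge}

Let $f=[f_0,f_1]$ be an edge of $P$ with no lattice points other than its ends, and let $\pi_f:\Z^3\rightarrow\Z^2$ be a surjective affine map that sends both ends to $0$. Every triangulation $T$ of $P$ has $f$ as an edge. The tetrahedra containing $f$ can be listed as
$$[f_0,f_1,q_{i-1},q_i],\qquad 1\leq i\leq s,$$
where the rays through $\pi_f(q_0),\dots,\pi_f(q_s)$ are distinct, occur in this order, and subdivide the cone generated by $\pi_f(P)$. The path $q_0,\dots,q_s$ is the \emph{link} of $f$ in $T$. The $i$-th tetrahedron has volume
\begin{equation}\label{volume}
|\det(\pi_f(q_{i-1}),\pi_f(q_i))|.
\end{equation}

\section{Three dimensional polytopes}

We use coordinates $(x,y,z)$ on $\R^3$. All of our unimodular triangulations will come from the following lemma.

\begin{lemma}\label{slab}
Let $\Pi$ be a lattice polygon in the plane $z=0$, and let $f=[f_0,f_1]$ be a primitive lattice segment in one of the planes $z=\pm1$. Let $\ell(x,y)$ be a primitive integral linear form vanishing on $f_1-f_0$. Suppose that the heights $h$ induce a unimodular triangulation of $\Pi$, and that $\lambda(x,y)$ is a linear form with these properties.
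\begin{enumerate}
\item For each integer $j\in\ell(\Pi)$, the set of lattice points of $\Pi$ with $\ell=j$ is nonempty, and $h-\lambda$ has a unique minimum on it, at a point $q_j$.
\item The sequence $\mu(j)=(h-\lambda)(q_j)$ is strictly convex.
\end{enumerate}
Extend $h$ by $h(f_0)=0$ and $h(f_1)=\lambda(f_1-f_0)$. Then $h$ induces a unimodular triangulation of $\Conv(\Pi,f)$ in which the link of $f$ is the path of the $q_j$.
\end{lemma}

\begin{proof}
A three dimensional cell contains at least one end of $f$. If it contains just one, it is a pyramid of height one over a triangle of the triangulation of $\Pi$, so it is a unimodular tetrahedron.

Suppose it contains both, and let $\alpha$ be the affine function defining it. Then $\alpha-\lambda$ is constant in the direction of $f$, so on the plane $z=0$ it is an affine function of $\ell$, bounded above by $\mu$. By the two assumptions, $\alpha$ can agree with $h$ at no more than two points of $\Pi$, and these must be of the form $q_j,q_{j+1}$. The cell is therefore $[f_0,f_1,q_j,q_{j+1}]$, which has volume one by (\ref{volume}). Conversely, every pair $q_j,q_{j+1}$ determines such a function on the plane $z=0$, and its coefficient of $z$ can be chosen so that it agrees with $h$ at both ends of $f$.
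\end{proof}

Fix integers $N\geq1$ and $k\geq2$, and put $D=4N+2$. Let
\begin{gather*}
\Pi=[0,D]\times[0,k-1]\times\{0\},\\
e_0=(D,0,-1),\quad e_1=(0,1,-1),\qquad g_0=(0,0,1),\quad g_1=(0,1,1).
\end{gather*}
We write $e=[e_0,e_1]$ and $g=[g_0,g_1]$, and define
$$P(N,k)=\Conv(\Pi,e,g).$$
This polytope lies in the box $[0,D]\times[0,k-1]\times[-1,1]$. Hence its slice at $z=0$ is $\Pi$, and its only lattice points outside $\Pi$ are the ends of the edges $e$ and $g$. The lattice points of $\Pi$ with $y=r$ will be called \emph{row} $r$. We say that a point is \emph{central} if $N<x<D-N$.

\begin{prop}\label{row}
In an $N$-bounded triangulation $T$ of $P(N,k)$, the link of $g$ lies in $\Pi$. It has at least two central vertices, and they all belong to the same row. This row is not changed by a flip between $N$-bounded triangulations.
\end{prop}

\begin{proof}
The segments $[e_0,g_0]$ and $[e_1,g_1]$ have lattice midpoints, because $D$ is even. As $T$ is full, they are not edges of $T$. So no $g_i$ is in the link of $e$ and no $e_i$ is in the link of $g$, and both links lie in $\Pi$.

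Take $\pi_e=(x+Dy-D,\,z+1)$ and $\pi_g=(x,\,1-z)$. Under either map, the image of $\Pi$ generates the same cone as the image of $P(N,k)$, since all the midpoints $(e_i+g_j)/2$ are in $\Pi$. By (\ref{volume}), the function $x+Dy$ increases from $0$ to $kD$ along the link of $e$, and the function $x$ increases from $0$ to $D$ along the link of $g$. In both cases each step is at least $1$ and at most $N$.

\medskip
{\bf Claim.} For $0\leq r\leq k-2$, there is an edge of $T$ from a point of row $r$ with $x\geq D-N$ to a point of row $r+1$ with $x\leq N$.

\medskip
Indeed, on row $r$ the values of $x+Dy$ lie between $rD$ and $(r+1)D$. So the link of $e$ starts in row $0$, ends in row $k-1$, and never moves to a lower row. It cannot skip a row, since that would take a step of at least $D>N$. It therefore has an edge from some $(D-j,r,0)$ to some $(j',r+1,0)$. The step along this edge is $j+j'$, so $j,j'\leq N$, as claimed.

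Now suppose that two consecutive vertices of the link of $g$ are central and lie in different rows. The edge between them crosses a strip $r\leq y\leq r+1$. On the line $y=r$ it has $x<D-N$, and on the line $y=r+1$ it has $x>N$. Thus it is to the left of the edge in the Claim on one side of the strip, and to the right of it on the other. These two edges of $T$ then cross inside the strip, which is impossible. Since $x$ increases along the link, its central vertices are consecutive, and so they lie in one row. There are $2N+1$ integers strictly between $N$ and $D-N$, and every block of $N$ consecutive ones contains the $x$-coordinate of a vertex of the link. So there are at least two central vertices.

Finally, consider a flip on $Z$ from $T$ to another $N$-bounded triangulation. A vertex $q$ leaves the link of $g$ only if $Z_-\subseteq\{g_0,g_1,q\}$. The edge $g$ itself cannot disappear, so $Z_-\not\subseteq\{g_0,g_1\}$, and at most one $q$ has this property. Hence the old and new links have a central vertex in common, and they determine the same row.
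\end{proof}

We denote this row by $\mathrm{row}(T)$. All of its possible values occur:

\begin{thm}\label{barrier}
The polytope $P(N,k)$ has regular unimodular triangulations $T_0,\dots,T_{k-1}$ with the following property. If $r\neq s$, every sequence of flips from $T_r$ to $T_s$ through full triangulations contains a tetrahedron of volume greater than $N$.
\end{thm}

\begin{proof}
By Proposition \ref{row} it is enough to construct $T_r$ with $\mathrm{row}(T_r)=r$. Choose $0<\epsilon<1/(2k)$, and give the lattice points of $\Pi$ the heights
$$h(x,y)=(x+Dy)^2+\epsilon y^2.$$
Put $c_r=(2r+1)(D^2+\epsilon)-\epsilon$. For $0\leq x\leq D$, the difference
$$h(x,y+1)-h(x,y)=2Dx+(2y+1)(D^2+\epsilon)$$
is at least $c_r+\epsilon$ when $y\geq r$, and at most $c_r-\epsilon$ when $y\leq r-1$. So for each fixed $x$, the function $h-c_ry$ has its unique minimum in row $r$. The minimum values are strictly convex in $x$. These are the two conditions of Lemma \ref{slab} for $f=g$, with $\ell=x$ and $\lambda=c_ry$.

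As this holds for every $r$, each unit segment in each row is an edge of the subdivision of $\Pi$ defined by $h$. A two dimensional cell therefore lies between consecutive rows, and meets each of them in a point or a unit segment. It cannot meet both in a segment, because the differences
$$h(x+1,y)-h(x,y)=2(x+Dy)+1,\qquad 0\leq x\leq D-1,$$
are all distinct. Thus $h$ induces a unimodular triangulation of $\Pi$.

For $f=e$ we take $\ell=x+Dy$ and $\lambda=0$. Every integer $j$ from $0$ to $kD$ is a value of $\ell$ at one or two lattice points of $\Pi$, and the unique minimum of $h$ is in the lowest row $r(j)$ that occurs. Then $\mu(j)=j^2+\epsilon\, r(j)^2$. The second term increases by less than $2k\epsilon<1$ at each step and never decreases, so $\mu$ is strictly convex.

Extend $h$ to the ends of $e$ and $g$ as in Lemma \ref{slab}. The heights $|z|$ cut $P(N,k)$ into the two cells $\Conv(\Pi,e)$ and $\Conv(\Pi,g)$. So for $R\gg0$, the subdivision $T_r=S(R|z|+h)$ is a unimodular triangulation in which the link of $g$ is row $r$.
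\end{proof}

\begin{rmk}
The intermediate triangulations in Theorem \ref{barrier} need not be regular. Dimension three is the lowest possible, since every full triangulation of a lattice polygon is unimodular.
\end{rmk}

For the weak Fano example we need a polytope small enough to be a facet of a reflexive polytope. Keeping the letters $\Pi$, $e$ and $g$, let $\Pi$ now be the unit square with vertices
$$p=(0,0,0),\quad a=(1,0,0),\quad b=(0,1,0),\quad p'=(1,1,0),$$
and let $P_0=\Conv(\Pi,e,g)$, where
$$e_0=(-1,1,-1),\quad e_1=(1,0,-1),\qquad g_0=(0,0,1),\quad g_1=(1,1,1).$$

\begin{prop}\label{small}
The polytope $P_0$ has exactly these eight lattice points. It has two regular unimodular triangulations $T$ and $T'$ that are not joined by flips through unimodular triangulations.
\end{prop}

\begin{proof}
We first subdivide the configuration of eight points with the heights $|z|$. Two of the cells are $\Conv(\Pi,e)$ and $\Conv(\Pi,g)$. Any other three dimensional cell contains some $e_i$ and some $g_j$. Its affine function is then $1$ at $(e_i+g_j)/2$ and at most $0$ on $\Pi$, so this midpoint is outside $\Pi$. That happens only for $(e_0+g_0)/2=(-1/2,1/2,0)$, and $[p,b]$ is the only side of $\Pi$ visible from this point. So there is one more cell, the unimodular tetrahedron $[e_0,g_0,p,b]$, defined by the function $z-2x$.

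Put $h(p)=h(p')=1$ and $h(a)=h(b)=0$. Lemma \ref{slab} applies to $e$ with $\ell=x+2y$ and $\lambda=0$, where $\mu=(1,0,0,1)$. It applies to $g$ with $\ell=x-y$ in two ways. For $\lambda=-2(x+y)$ we get $\mu=(2,1,2)$ and the link $b,p,a$. For $\lambda=2(x+y)$ we get $\mu=(-2,-3,-2)$ and the link $b,p',a$. The heights $R|z|+h$ give regular unimodular triangulations $T$ and $T'$ with these two links. In particular $P_0$ has no other lattice points.

Now take any unimodular triangulation of $P_0$. The projections $\pi_e=(x+2y-1,\,z+1)$ and $\pi_g=(x-y,\,1-z)$ have the following values.
\[
\begin{array}{c|cccccc}
 & p & a & b & p' & g_0 & g_1\\ \hline
\pi_e & (-1,1)&(0,1)&(1,1)&(2,1)&(-1,2)&(2,2)
\end{array}
\]
\[
\begin{array}{c|cccccc}
 & b & p & p' & a & e_0 & e_1\\ \hline
\pi_g & (-1,1)&(0,1)&(0,1)&(1,1)&(-2,2)&(1,2)
\end{array}
\]
In either of the two cones, a vector with second coordinate $1$ is not a sum of two nonzero lattice vectors of the cone. Consecutive vertices of a link map to a lattice basis, so every such vector is the image of a vertex of the link. It follows that $a$ and $b$ are in the link of $e$. They are consecutive, because no entry of the first table lies strictly between their rays. Hence $[a,b]$ is an edge of every unimodular triangulation. It also follows that the link of $g$ contains exactly one of $p$ and $p'$.

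Suppose that a flip on $Z$ between unimodular triangulations replaces $p$ by $p'$ in this link. The edge $[g_1,p]$ is present before the flip and $[g_0,p']$ is present after it. These edges cross, so the first disappears and the second appears. Thus $Z_-=\{g_1,p\}$ and $Z_+=\{g_0,p'\}$. The first triangulation then contains $Z\setminus\{g_0\}$, and so it contains the edge $[p,p']$. This edge crosses $[a,b]$, a contradiction.
\end{proof}

\section{Four and higher dimensions}

To pass to projective varieties we need to compactify $U_P$ without creating new kinds of singularities. Call a complete fan $\Sigma$ in $\R^4$ \emph{adapted} to $P$ if it is projective, contains $\sigma_P$, and each of its cones has the form
\begin{equation}\label{split}
\tau+\Cone(v_1,\dots,v_l),
\end{equation}
where $\tau$ is a face of $\sigma_P$, the $v_i$ are lattice vectors outside $\sigma_P$, and their images in $\Z^4/(\Z^4\cap\R\tau)$ are part of a basis. The next lemma is a relative form of the usual resolution of toric varieties by star subdivisions (\cite{CLS}, Section 11.1).

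\begin{lemma}\label{adapted}
Every three dimensional lattice polytope $P$ has an adapted fan.
\end{lemma}

\begin{proof}
Choose a primitive lattice vector $w$ in the interior of $\sigma_P$, and start with the fan over the faces of the pyramid $\Conv(P\times\{1\},-w)$. It is projective, and its cones have the form (\ref{split}) with the $v_i$ linearly independent modulo $\R\tau$. Define the index of such a cone to be the index of the group generated by the images of the $v_i$ in its saturation in $\Z^4/(\Z^4\cap\R\tau)$.

If some cone has index greater than one, choose such a cone with $\dim\tau$ as large as possible, and then with index as large as possible. It contains a primitive lattice vector
$$v=u+\textstyle\sum\theta_iv_i,$$
with $u$ in the relative interior of $\tau$ and with $0\leq\theta_i<1$, not all zero. Take the star subdivision at $v$. This preserves projectivity and leaves $\sigma_P$ alone.

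Every cone containing $v$ has index greater than one and contains $\tau$, so by maximality it meets $\sigma_P$ exactly in $\tau$. The new cones again have the form (\ref{split}) with independent vectors. A new cone that contains $\tau$ is a face of a cone obtained from an old one by replacing some $v_i$ having $\theta_i>0$ by $v$. This multiplies the index by $\theta_i<1$. All other new cones meet $\sigma_P$ in a proper face of $\tau$. So the number of cones attaining the maximal pair of dimension and index goes down, and no larger pair is created. After finitely many steps every index is one.
\end{proof}

Let $V$ be the toric variety of an adapted fan. A triangulation $T$ of $P$ subdivides each cone (\ref{split}) by subdividing $\tau$, and gives a morphism $V_T\rightarrow V$ which extends $U_T\rightarrow U_P$. On each chart this is the product of a crepant morphism for $\tau$ with a smooth variety. Hence $V$ is Gorenstein, the morphism is crepant, and $V_T$ is smooth when $T$ is unimodular. If $T$ is regular, then $V_T$ is projective, as one sees by extending the heights by zero to the rays outside $\sigma_P$.

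The varieties we construct will not be toric, so we must also control flops that do not come from a fan. Let $E=\Pic(U_T)_\Q$ for a full triangulation $T$. This is the space of rational height functions on $P\cap\Z^3$ modulo affine functions.

\begin{prop}\label{local}
Let $X\rightarrow\overline X$ be a birational morphism from a smooth projective variety to a normal projective variety. Suppose that over an analytic neighborhood of a point of $\overline X$, it is isomorphic to
$$U_T\times\C^j\rightarrow U_P\times\C^j$$
over a neighborhood of $(o,0)$, where $T$ is a regular unimodular triangulation. Suppose also that every toric line bundle on $U_T$ agrees there with a line bundle on $X$.

Then, near this point, each variety in a chain of flops of $X$ over $\overline X$ is given in the same way by a full regular triangulation of $P$. Consecutive triangulations are equal or differ by a flip.
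\end{prop}

\begin{proof}
Embed $U_P\times\C^j$ in affine space by monomials, and let $B$ be its intersection with a small ball about the origin. Let $X_B$ be the preimage of $B$ in $X$. Since $B$ is Stein and has rational singularities, $H^i(X_B,\mathcal O)=0$ for $i>0$, and the exponential sequence gives $\Pic(X_B)=H^2(X_B,\Z)$. A one-parameter subgroup with positive weights shows that the inclusion of $X_B$ in $U_T\times\C^j$ is a homotopy equivalence. Also $H^2(U_T,\Z)=\Pic(U_T)$ by \cite{CLS}, Theorem 12.3.2. Restriction to $X_B$ therefore defines a linear map
$$\phi:\Pic(X)_\Q\rightarrow E,$$
which is surjective by assumption.

Let $X'$ be a variety in the chain. It is $\Q$-factorial and isomorphic to $X$ in codimension one, so we can identify $\Pic(X')_\Q$ with $\Pic(X)_\Q$. If $A$ is ample on $X'$, then $X'$ is the relative Proj over $\overline X$ of the section algebra of $A$, and this algebra can be computed on $X$. Over $B$, a multiple of $A$ is the toric line bundle given by the same multiple of the heights $\phi(A)$. The Proj of its section algebra is the toric variety of the subdivision $S(\phi(A))$, times $\C^j$. So $X'$ is toric over $B$.

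Every orbit closure of this toric variety meets the fiber over $(o,0)$, so its fan is determined by $X'$ and does not depend on $A$. Since $\phi$ is surjective and ampleness is an open condition, the classes $\phi(A)$ form an open subset of $E$. The subdivision is therefore a regular triangulation $T'$. It is full, because $X\dashrightarrow X'$ contracts no divisor. We conclude that $\phi$ maps the nef cone of $X'$ into the secondary cone of $T'$.

Now let $X'\rightarrow Y\leftarrow X''$ be one of the flops, with triangulations $T'$ and $T''$. By the relative base point free theorem (\cite{KM}, Theorem 3.24), a $\Q$-divisor of degree zero on the contracted curves is pulled back from $Y$. So the pullbacks of ample classes on $Y$ span a hyperplane in $\Pic(X)_\Q$. They are nef on both $X'$ and $X''$. Their images under $\phi$ lie in both secondary cones and span a subspace of codimension at most one in $E$. The two cones are thus equal or share a face of codimension one, and the result follows.
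\end{proof}

Now we can prove:

\begin{thm}\label{minimal}
Let $n\geq4$, $N\geq1$ and $k\geq2$. There is an $n$-dimensional variety of general type with smooth minimal models $X_0,\dots,X_{k-1}$ having the following property. If $r\neq s$, every chain of flops from $X_r$ to $X_s$ contains a variety with a singular point $(\C^4/G)\times\C^{n-4}$ of order greater than $N$.
\end{thm}

\begin{proof}
Let $V$ be the toric variety of a fan adapted to $P=P(N,k)$, and put $W=V\times\PP^{n-3}$. Choose a very ample divisor $H$ on $W$ such that $K_W+H$ is ample, and let $\overline X$ be a general member of $|H|$. By Bertini's theorem it is a normal variety.

Let $T_r$ be the triangulations of Theorem \ref{barrier}, and let $X_r$ be the preimage of $\overline X$ in the smooth projective variety $V_{T_r}\times\PP^{n-3}$. It is a general member of a big base point free linear system, so it is smooth and irreducible, and $X_r\rightarrow\overline X$ is birational. By adjunction, $K_{X_r}$ is the pullback of the ample class $(K_W+H)|_{\overline X}$. The $X_r$ are therefore minimal models of general type. A curve on which the canonical class is trivial maps to a point of $\overline X$. It follows by induction that every chain of flops starting from $X_r$ is a chain of flops over $\overline X$.

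The intersection of $\overline X$ with $\{o\}\times\PP^{n-3}$ is a nonempty smooth hypersurface (a reduced set of points if $n=4$). At a point of this intersection the projection $\overline X\rightarrow V$ is smooth. So a neighborhood of the point is isomorphic to a neighborhood of $(o,0)$ in $U_P\times\C^{n-4}$, and over it each $X_r$ is given by $T_r$. Toric line bundles on $U_{T_r}$ extend to $V_{T_r}$ and can be pulled back to $X_r$. Thus Proposition \ref{local} applies.

A chain of flops from $X_r$ to $X_s$ now gives a sequence of flips from $T_r$ to $T_s$ through full triangulations. By Theorem \ref{barrier}, one of them has a tetrahedron of volume greater than $N$, and this gives the required singular point.
\end{proof}

\subsection{Weak Fano fourfolds}

A lattice polytope $\Delta\subseteq\R^4$ is reflexive if all of its facets are given by inequalities $\langle m,\cdot\rangle\leq1$ with $m$ integral. The fan over its faces then defines a Gorenstein Fano variety $X(\Delta)$ \cite{Ba}. A smooth projective crepant resolution of $X(\Delta)$ has nef and big anticanonical class, that is, it is weak Fano. There are only finitely many reflexive polytopes in each dimension, so unbounded singularities cannot occur here. However, singularities can still be unavoidable.

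Identify $P_0$ with $P_0\times\{1\}\subseteq\R^4$, and let $\Delta$ be the convex hull of $P_0$ and the four points
\begin{gather*}
u_1=(0,0,1,0),\quad u_2=(-1,0,0,0),\\
u_3=(0,0,1,-1),\quad u_4=(0,-1,0,-1).
\end{gather*}

\begin{thm}\label{fano}
The polytope $\Delta$ is reflexive. The Fano fourfold $X(\Delta)$ has two smooth projective toric crepant resolutions, of Picard number eight, such that every chain of flops between them contains a singular variety.
\end{thm}

\begin{proof}
Each vector $m$ in Table \ref{facets} is at most $1$ on the eight lattice points of $P_0$ and on the $u_i$, with equality exactly at the points in the second column. So each row describes a facet of $\Delta$.

The third column gives the subdivision of that facet obtained by star subdivision at $u_1,u_2,u_3,u_4$, in this order. The symbol $[F\,|\,I]$ stands for the convex hull of the face of $P_0$ with vertices $F$ and the points $u_i$ with $i\in I$. These subdivisions can be read off from the relations within $P_0$ together with
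\begin{gather*}
g_0+u_3=2u_1,\qquad a+u_3=g_1+u_4,\qquad e_1+u_3=p'+u_4,\\
g_1+u_2=b+u_1,\qquad p+e_0+u_4=e_1+2u_2.
\end{gather*}
The eight cells with a single index $i$ are pyramids over the eight facets of $P_0$. Comparing the entries, every two dimensional face of a cell lies in exactly one other cell. The cells therefore cover the boundary of $\Delta$. So the table contains all the facets, and $\Delta$ is reflexive.

In each cell $[F\,|\,I]$, the $u_i$ with $i\in I$ form a basis of $\Z^4$ modulo the lattice points in the linear span of $F$, as one checks directly from the coordinates. Star subdivisions preserve projectivity, so the fan over the cells is adapted to $P_0$. Let $V$ be its toric variety, and let $T$ and $T'$ be the triangulations of Proposition \ref{small}. Then $V_T$ and $V_{T'}$ are smooth and projective. Their twelve rays are generated by lattice points on the boundary of $\Delta$, so they are crepant resolutions of $X(\Delta)$ with Picard number eight.

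The canonical class of $V_T$ is the pullback of an anti-ample class on $X(\Delta)$. As before, every chain of flops of $V_T$ is then a chain of flops over $X(\Delta)$. Apply Proposition \ref{local} at the fixed point of $U_{P_0}\subseteq X(\Delta)$. A chain from $V_T$ to $V_{T'}$ through smooth varieties would give a sequence of flips from $T$ to $T'$ through unimodular triangulations, contradicting Proposition \ref{small}.
\end{proof}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
$m$ & Points on the facet & Cells\\ \hline
$(0,0,0,1)$ & the eight points of $P_0$ & $P_0$\\ \hline
$(0,-2,0,1)$ & $p,a,e_1,g_0,u_4$ & $[p\,e_1a\,g_0|4]$\\ \hline
$(0,2,0,-1)$ & $b,p',e_0,g_1,u_3$ & $[e_0g_1p'|3]$\\ \hline
$(2,0,0,-1)$ & $a,p',e_1,g_1,u_3,u_4$ & $[a\,e_1p'g_1|3],\ [a\,e_1|34]$\\ \hline
$(1,-1,1,0)$ & $a,g_0,g_1,u_1,u_3,u_4$ & $[a\,g_0g_1|1],\ [a\,g_0|14],$\\
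 & & $[a\,g_1|13],\ [a|134]$\\ \hline
$(-1,1,1,0)$ & $b,e_0,g_0,g_1,u_1,u_2,u_3$ & $[e_0g_0g_1|1],\ [e_0g_0|12],$\\
 & & $[e_0g_1|13],\ [e_0|123]$\\ \hline
$(-1,-1,1,0)$ & $g_0,u_1,u_2,u_3,u_4$ & $[g_0|124],\ [\emptyset|1234]$\\ \hline
$(-1,-1,0,1)$ & $p,e_0,g_0,u_2$ & $[p\,e_0g_0|2]$\\ \hline
$(-1,-2,0,1)$ & $p,g_0,u_2,u_4$ & $[p\,g_0|24]$\\ \hline
$(-1,-2,-1,1)$ & $p,e_0,e_1,u_2,u_4$ & $[p\,e_0e_1|2],\ [p\,e_1|24],\ [e_0e_1|24]$\\ \hline
$(-1,1,-1,-2)$ & $e_0,u_2,u_3,u_4$ & $[e_0|234]$\\ \hline
$(2,4,-4,-5)$ & $p',e_0,e_1,u_3,u_4$ & $[p'e_0e_1|3],\ [e_0e_1|34]$\\ \hline
\end{tabular}
\caption{The facets of $\Delta$ and the adapted fan}
\label{facets}
\end{table}

\begin{rmk}
A general anticanonical hypersurface $\overline X\subseteq X(\Delta)\times\PP^1$ has smooth Calabi-Yau resolutions in $V_T\times\PP^1$ and $V_{T'}\times\PP^1$. The argument of Theorem \ref{minimal} shows that these are not joined by smooth flops over $\overline X$. A Calabi-Yau fourfold can also have flops that are not over $\overline X$, and we do not know whether those can be used to avoid the singularities.
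\end{rmk}

\end{document}
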